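# Long knots and centers of operad maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deloop, $n+1$ times, the Hochschild space of any map from the little $n$-cubes operad to an operad of spaces. No hypothesis is placed on the target. For $n=1$ the resulting $E_2$-structure is the one found by McClure and Smith. For long knots of any dimension and codimension at least three, the $E_{n+1}$-structure is the one found by Budney. This answers a question of Salvatore and Turchin.

## 1. Introduction

The *Hochschild space* of a map $\omega:\mathcal C_n\to\mathcal O$ from the little $n$-cubes operad to an operad of spaces is the derived space $H(\mathcal O)$ of infinitesimal bimodule maps $\mathcal C_n\to\mathcal O$. If $n=1$ and $\omega$ comes from a multiplicative operad, it is the homotopy limit of the McClure–Smith cosimplicial space $\mathcal O^\bullet$. If $\mathcal O=\mathcal C_d$ and $d\ge n+3$, it is the space of tangentially straightened long knots $\mathbb R^n\to\mathbb R^d$ [Si], [AT].

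Suppose that $\mathcal O(0)$ and $\mathcal O(1)$ are contractible. Dwyer and Hess [DH] and Turchin [Tu] proved for $n=1$ that
$$H(\mathcal O)\simeq\Omega^{n+1}\operatorname{Map}^h(\mathcal C_n,\mathcal O)_\omega .$$
For general $n$ this is due to Boavida de Brito and Weiss [BW2] when $\mathcal O=\mathcal C_d$, and to Ducoulombier and Turchin [DT] for other targets. A framed version is in [DTW], and a categorical approach is in [BD], [DL]. These deloopings assume that $\mathcal O(0)$ is trivial. They also do not compare the loop structure with the actions of little $(n+1)$-cubes which exist on totalizations and on spaces of knots. We remove the hypotheses on $\mathcal O$ and make both comparisons.

Let $G^\times$ denote the union of the invertible components of a monoid $G$. The group $\mathcal O(1)^\times$ acts on operad maps by conjugation, and we put
$$\mathcal M(\mathcal O)=\operatorname{Map}^h(\mathcal C_n,\mathcal O)_{h\mathcal O(1)^\times}.$$
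The map $\omega$ makes $\mathcal O$ into an $E_n$-algebra $A_\omega$ in right $\mathcal O$-modules. Let $B^nA_\omega$ be the associated enriched $n$-category, and let $\vec\Omega^n$ denote $n$-fold iterated endomorphisms of a base point (see 1.4).

**1.1. Theorem.** (§4) *Let $n\geq1$, and let $\omega:\mathcal C_n\to\mathcal O$ be any map of operads.*

1. *There is a natural equivalence $H(\mathcal O)\simeq\vec\Omega^n\operatorname{End}(B^nA_\omega)$. In particular $H(\mathcal O)$ is naturally an $E_{n+1}$-algebra.*
2. *A point of $H(\mathcal O)$ is invertible if and only if its image in $\mathcal O(0)$ is. There is an equivalence of $E_{n+1}$-algebras $H(\mathcal O)^\times\simeq\Omega^{n+1}X_\omega$, where $X_\omega=B\operatorname{Aut}(B^nA_\omega)$ lies in a fibration sequence*
$$B^n(\mathcal O(0)^\times)\to\mathcal M(\mathcal O)_\omega\to X_\omega .$$
3. *There is a natural fibration sequence, with fibre taken over the unit,*
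$$\Omega^{n+1}\mathcal M(\mathcal O)_\omega\to H(\mathcal O)\to\mathcal O(0),$$
*in which the first arrow is a map of $E_{n+1}$-algebras.*

A *multiplicative operad* is a planar operad under the associative operad $\mathcal A$. A *natural $E_2$-structure* on $\operatorname{holim}\mathcal O^\bullet$ is a lift to $E_2$-algebras of the functor $\mathcal O\mapsto\operatorname{holim}\mathcal O^\bullet$, defined on the $\infty$-category of all multiplicative operads.

**1.2. Theorem.** (§5) *The space of natural $E_2$-structures on $\operatorname{holim}\mathcal O^\bullet$ is equivalent to the orthogonal group $\mathrm O_2$. Each such structure is obtained from that of McClure and Smith by an automorphism of $E_2$. Thus, for a suitable identification of their operad with $E_2$, the case $n=1$ of 1.1 holds for the McClure–Smith action.*

In particular the two sides of the Dwyer–Hess theorem are naturally equivalent as $E_2$-algebras.

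Let $K^{\mathrm{fr}}$ and $\overline K$ be the spaces of framed and of tangentially straightened long knots $\mathbb R^n\to\mathbb R^d$, with Budney's $\mathcal C_{n+1}$-action (6.1). Let $f\mathcal C_d$ be the framed little $d$-disks operad.

**1.3. Theorem.** (§6) *For $d>n\ge1$ there are maps of $E_{n+1}$-algebras*
$$\overline K\to\Omega^{n+1}\operatorname{Map}^h(\mathcal C_n,\mathcal C_d),\qquad K^{\mathrm{fr}}\to\Omega^{n+1}\mathcal M(f\mathcal C_d),$$
*which are equivalences if $d\ge n+3$. For $n=1$ and $d\ge4$, Budney's $E_2$-algebra $\overline K$ is equivalent to the one Sinha obtains by totalizing the Kontsevich operad.*

The space $\mathcal M(f\mathcal C_d)$ is the delooping $\operatorname{Map}^h(\mathcal C_n,\mathcal C_d)_{h\mathrm{SO}_d}$ of [DTW], since framing the target does not change the operadic mapping space (loc. cit.). Salvatore and Turchin [ST, §2.5] ask whether the operadic deloopings are compatible with Budney's action. They prove the corresponding statement for the smoothing theory deloopings when $d\neq4$, and suggest a conditional route from there to the operadic statement when $d\ge5$. Our argument uses no smoothing theory.

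**1.4. More details.** A *symmetric sequence* is a functor from finite sets and bijections to spaces. The product
$$(X\otimes Y)(S)=\coprod_{S=S'\sqcup S''}X(S')\times Y(S'')$$
preserves levelwise equivalences, and makes right $\mathcal O$-modules into a simplicial symmetric monoidal model category. Let $\mathcal V_{\mathcal O}$ be the associated presentably symmetric monoidal $\infty$-category. The module $\mathcal O^{\otimes S}$ is free on a generator of arity $S$, so the endomorphism operad of the object $\mathcal O\in\mathcal V_{\mathcal O}$ is $\mathcal O$. This is how $\omega$ defines the $E_n$-algebra $A_\omega$.

An $E_n$-algebra $A$ in a presentably symmetric monoidal $\infty$-category $\mathcal V$ determines a $\mathcal V$-enriched $n$-category $B^nA$ (2.1). The endofunctors of $B^nA$ form a monoidal $(\infty,n)$-category $\operatorname{End}(B^nA)$, pointed by the identity. We call
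$$Z(A)=\vec\Omega^n\operatorname{End}(B^nA)$$
the *center* of $A$. It is a monoid in $E_n$-spaces, and hence an $E_{n+1}$-space by Dunn additivity [HA, 5.1.2.2]. So 1.1(1) is an $(n+1)$-fold delooping in which loops need not be invertible.

**1.5. Method of proof.** We use one universal property, first to recognize $H(\mathcal O)$ and then to map knot spaces into it. Write $A_0=\operatorname{Map}_{\mathcal V}(\mathbf 1,A)$, and write $\operatorname{Map}_{A/}$ for maps of $E_n$-algebras under $A$.

**1.6. Theorem.** (§2) *Let $A$ be an $E_n$-algebra in $\mathcal V$.*

1. *For every $E_n$-space $G$ there is a natural equivalence*
$$\operatorname{Map}_{E_n}(G,Z(A))\simeq\operatorname{Map}_{A/}(G\otimes A,A).$$
*If $z,w$ correspond to $\phi,\psi$, then their pointwise product corresponds to $\phi\circ(1\otimes\psi)\circ(\mathrm{diag}\otimes1)$.*
2. *If $G$ is a monoid in $E_n$-spaces which acts on the $E_n$-algebra $A$, then the resulting map $G\to Z(A)$ is a map of $E_{n+1}$-algebras.*
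3. *As an $E_{n+1}$-algebra, $Z(A)^\times\simeq\Omega^{n+1}B\operatorname{Aut}(B^nA)$. There is a fibration sequence*
$$B^n(A_0^\times)\to B\operatorname{Aut}(A)\to B\operatorname{Aut}(B^nA).$$
*The induced map $Z(A)^\times\to A_0^\times$ is given, in terms of (1), by restriction along $G\otimes\mathbf 1\to G\otimes A$.*

Let $\Gamma=\coprod_r\mathcal C_n(r)/\Sigma_r$ be the free $E_n$-space on a point. Taking $G=\Gamma$ in (1) computes the underlying space of the center.

**1.7. Theorem.** (§3) *There is an equivalence $\operatorname{Map}_{A_\omega/}(\Gamma\otimes A_\omega,A_\omega)\simeq H(\mathcal O)$, natural in $\mathcal O$.*

These results and a lemma on invertibility give 1.1. Theorem 1.2 is an application of the Yoneda lemma. It depends on having 1.1 for all operads, because the corepresenting operads are nontrivial in arity zero. For 1.3 we let thickened knots act on an operad of embeddings by composition, and apply 1.6(2).

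**1.8. Some additional comments.** The extra terms in 1.1 cannot be avoided. Let $\Lambda$ be a discrete commutative monoid, and put $\mathcal O(S)=\Lambda$, with composition given by multiplication and $\omega$ constant at the unit. Then $H(\mathcal O)\simeq\Lambda$, which need not be a group, while $\Omega^{n+1}\mathcal M(\mathcal O)$ is contractible.

The universal property of the center is Lurie's [HA, §5.3.1], and he proves a fibration sequence for units like 1.6(3) in [HA, §5.3.2]. Linear versions, which go back to Kontsevich, are in [Fra] and [Ho2]. Theorem 1.6 repackages these ideas using the work of Gepner and Haugseng [GH]. Theorem 1.7 is a bimodule form of [HA, 5.3.1.30]. We prove it directly, with a resolution modeled on [AT], because §6 needs the explicit map.

As a statement about spaces alone, 1.1(3) is close to what one gets by applying [DT] to the fibre of $\mathcal O\to\mathcal O(0)$ and using the fibration sequences of [DH] and [Ho1]. A case of the uniqueness in 1.2, comparing the McClure–Smith and cactus actions, is in [So]. We do not claim that our equivalences are homotopic to the particular zigzags constructed in earlier papers.

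**1.9. Notation and terminology.** Spaces are simplicial sets, and topological spaces are tacitly replaced by their singular complexes. Operads are symmetric unless called planar or multiplicative. We use the equivalence between simplicial operads and $\infty$-operads [CM], [HM]. From now on $P=\mathcal C_n$.

Let $I=(-1,1)$. A *box* is a product of $n$ nonempty bounded open intervals. We identify a box with the rectilinear automorphism of $\mathbb R^n$ which carries $I^n$ onto it. Thus a point $a\in P(S)$ is a family $(a_s)_{s\in S}$ of disjoint boxes in $I^n$.

The *covering theorem* is the following statement [HA, A.3.1]. Suppose that a poset indexes a diagram of open subsets $X_\alpha$ of a topological space $X$, and that for each $x\in X$ the subposet $\{\alpha: x\in X_\alpha\}$ is weakly contractible. Then $\operatorname{hocolim}X_\alpha\to X$ is an equivalence.

*Organization of the paper.* Sections 2 and 3 prove 1.6 and 1.7. Section 4 deduces 1.1 and extends it to truncations. Sections 5 and 6 treat the actions of McClure–Smith and of Budney.

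## 2. Enriched categories and the proof of 1.6

In this section $\mathcal V$ is any presentably symmetric monoidal $\infty$-category.

**2.1. Some generalities.** Put $\mathrm{Cat}_0(\mathcal V)=\mathcal V$, and let $\mathrm{Cat}_j(\mathcal V)$ consist of the complete $\infty$-categories enriched in $\mathrm{Cat}_{j-1}(\mathcal V)$. We need two facts from [GH, §§5.7, 6.1, 6.3].

(a) $\mathrm{Cat}_j(\mathcal V)$ is presentably symmetric monoidal, functorially for symmetric monoidal left adjoints in $\mathcal V$. When $\mathcal V$ is spaces, it is the cartesian $\infty$-category $\mathrm{Cat}_j$ of $(\infty,j)$-categories.

(b) Completing one-object categories gives a functor $B:\mathrm{Alg}_{E_1}(\mathcal V)\to\mathrm{Cat}_1(\mathcal V)_{\mathbf 1/}$ which is fully faithful, symmetric monoidal, and natural in $\mathcal V$. Its right adjoint takes endomorphisms of the base point. The space of objects of $BA$ is connected, with loop space $A_0^\times$.

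By iteration and Dunn additivity we obtain a fully faithful symmetric monoidal functor
$$B^n:\mathrm{Alg}_{E_n}(\mathcal V)\to\mathrm{Cat}_n(\mathcal V)_{\mathbf 1/}$$
with right adjoint $\vec\Omega^n$. If $E$ is a pointed $(\infty,n)$-category with space of objects $E^\simeq$, completeness gives a natural equivalence
$$\Omega^n(E^\simeq)\simeq(\vec\Omega^nE)^\times .\tag{2.2}$$

By (a), $\mathrm{Cat}_n$ acts on $\mathrm{Cat}_n(\mathcal V)$, preserving colimits. There are therefore morphism objects $\operatorname{Fun}(X,Y)\in\mathrm{Cat}_n$. The object $\operatorname{End}(X)=\operatorname{Fun}(X,X)$ is the universal monoid acting on $X$ [HA, §4.7.1]. Since $\vec\Omega^n$ preserves products, $Z(A)$ is a monoid in $E_n$-spaces. A symmetric monoidal left adjoint $\mathcal V\to\mathcal V'$ respects the action of $\mathrm{Cat}_n$, so $Z(A)$ and the constructions below are functorial in the pair $(\mathcal V,A)$.

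*Proof of 1.6.* Put $X=B^nA$. There are equivalences
$$\operatorname{Map}_{E_n}(G,Z(A))\simeq\operatorname{Map}_*(B^nG,\operatorname{End}X)\simeq\operatorname{Map}_{X/}(B^nG\otimes X,X)\simeq\operatorname{Map}_{A/}(G\otimes A,A).$$
The first two are adjunctions. The last holds because $B^n$ is monoidal and fully faithful. The product of $\operatorname{End}X$ is composition, which gives the formula in (1).

In the situation of (2), applying $B^n$ gives an action of the monoid $B^nG$ on $X$. This is classified by a monoid map $B^nG\to\operatorname{End}X$. Applying $\vec\Omega^n$ yields the required map $G\simeq\vec\Omega^nB^nG\to Z(A)$ of monoids in $E_n$-spaces.

Both sides of (2.2) preserve products. Hence $Z(A)^\times\simeq\Omega^n\operatorname{Aut}(X)$ as monoids in $E_n$-spaces, which is the first assertion of (3).

The argument for (1) also gives
$$\operatorname{Map}_{E_n}(G,\vec\Omega^n\operatorname{Fun}(\mathbf 1,X))\simeq\operatorname{Map}_{E_n}(G\otimes\mathbf 1,A)\simeq\operatorname{Map}_{E_n}(G,A_0).$$
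By (2.2), $\Omega^n\operatorname{Map}(\mathbf 1,X)\simeq A_0^\times$. The space $\operatorname{Map}(\mathbf 1,X)$ is $(n-1)$-connected, by (b) and induction, so it is $B^n(A_0^\times)$. In particular it is connected, and forgetting the base point gives a fibration sequence
$$\operatorname{Map}(\mathbf 1,X)\to B\operatorname{Aut}_{\mathbf 1/}(X)\to B\operatorname{Aut}(X).$$
The middle term is $B\operatorname{Aut}(A)$ by full faithfulness. The connecting map is restriction along $\mathbf 1\to X$, as claimed. ∎

## 3. Resolutions of bimodules and the proof of 1.7

In this section we show that $\Gamma\times P$ is freely generated under $P$, in the derived sense, by the infinitesimal bimodule $P$.

**3.1. Two kinds of bimodule.** A *bimodule* is a $P$-algebra in right $P$-modules. If $G$ is a $P$-algebra in spaces and $X$ is a bimodule, then $G\otimes X$ is the levelwise product $G\times X$, with diagonal left action.

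An *infinitesimal bimodule* is a right $P$-module $X$ with operations
$$P(S\sqcup\{*\})\times X(T)\to X(S\sqcup T),\qquad(a,x)\mapsto ax,$$
which are unital, associative, equivariant, and compatible with the right actions. The free one on a generator of arity $T$ is
$$F_T(S)=\coprod_{f:S\to T\sqcup\{+\}}P(f^{-1}(+)\sqcup\{*\})\times\prod_{t\in T}P(f^{-1}(t)).\tag{3.2}$$
Infinitesimal bimodules are the simplicial presheaves on the category of these free objects.

Infinitesimal bimodules, and bimodules under $P$, form simplicial model categories with levelwise equivalences and fibrations [Re, 7.1]. A bimodule under $P$ becomes an infinitesimal bimodule if we fill the inputs in $S$ with the image of the identity of $P$. This forgetful functor is right Quillen, and its simplicial left adjoint is
$$LX=\coprod_{r\ge0}L_r(X,\dots,X)/\Sigma_r .$$
Here $L_r(X_1,\dots,X_r)(S)$ consists of the expressions $a(x_1,\dots,x_r)$ with
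$$S=S_0\sqcup\dots\sqcup S_r,\qquad a\in P(S_0\sqcup\{1,\dots,r\}),\qquad x_i\in X_i(S_i),$$
modulo the relations $(a\circ_ia')(\dots,x_i,\dots)=a(\dots,a'x_i,\dots)$. The functor $L_r$ preserves colimits and simplicial tensors in each variable, and $L_1$ is the identity.

**3.3. Lemma.** *The $\infty$-category associated to bimodules under $P$ is equivalent, by the evident functor, to $\mathrm{Alg}_{E_n}(\mathcal V_P)_{P/}$.*

**3.4. The resolution.** If $X$ is an infinitesimal bimodule, so is $P(1)\times X$, with $a(b,x)=(a_*b,ax)$. The projection $\pi:P(1)\times X\to X$ is a natural equivalence. If $X$ is a bimodule under $P$, then $P(1)\times X$ is an infinitesimal sub-bimodule of $\Gamma\times X$.

Put $N=P(1)\times P$, and write its points in the form $(R^{-1},R^{-1}x)$. This identifies $N(S)$ with the space of pairs $(R,x)$, where $R\supseteq I^n$ is a box and $x=(x_s)$ is a family of disjoint boxes in $R$. The right action inserts boxes into the $x_s$. The left action enlarges $R$ and adds boxes outside the old $R$.

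Let $J=(-2,2)^n$. Let $\mathcal W$ be the poset, under inclusion, of the open sets
$$W=(\mathbb R^n\setminus\overline Q)\cup\bigcup_{t\in T}c_t .$$
Here $Q$ is a box with $I^n\subseteq Q$ and $\overline Q\subset J$, and the $c_t$ are finitely many disjoint boxes in $Q$.

Let $F_W\subset N$ consist of the pairs $(R,x)$ with $R\supseteq Q$ and all $x_s\subseteq W$. Sorting the $x_s$ according to the part of $W$ containing them, we see from (3.2) that $F_W$ is free on the generator $(Q,(c_t))$. If $W\subseteq W'$ then $Q'\subseteq Q$, and so $F_W\subseteq F_{W'}$. Define
$$\widetilde N=\operatorname*{hocolim}_{W\in\mathcal W}F_W$$
by the Bousfield–Kan formula. This is a cofibrant infinitesimal bimodule.

**3.5. Lemma.** *For every finite set $q\subset\mathbb R^n$, the poset $\{W\in\mathcal W:q\subset W\}$ is weakly contractible.*

**3.6. Proposition.** *The map $\widetilde N\to N$ and the induced map $L\widetilde N\to\Gamma\times P$ are levelwise equivalences.*

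*Proof of 1.7 (given 3.3 and 3.6).* We may assume that $\mathcal O$ is levelwise fibrant. Induction $\mathcal V_P\to\mathcal V_{\mathcal O}$ is a symmetric monoidal left adjoint. It therefore gives an adjunction on $E_n$-algebras, and it takes $P\to\Gamma\times P$ to $A_\omega\to\Gamma\otimes A_\omega$. Hence
$$\operatorname{Map}_{A_\omega/}(\Gamma\otimes A_\omega,A_\omega)\simeq\operatorname{Map}_{P/}(\Gamma\times P,\mathcal O).$$
By 3.3 and 3.6, the right side is the simplicial set of strict maps $L\widetilde N\to\mathcal O$ under $P$. By adjunction this is the space of infinitesimal bimodule maps
$$\operatorname{Map}(\widetilde N,\mathcal O)=\operatorname*{holim}_{W\in\mathcal W^{\mathrm{op}}}\operatorname{Map}(F_W,\mathcal O).\tag{3.7}$$
Since $\widetilde N\to N\to P$ is a cofibrant replacement, (3.7) is $H(\mathcal O)$. Each step is natural in $\mathcal O$. ∎

*Proof of 3.3.* Both $\infty$-categories have conservative right adjoint functors to $\mathcal V_P$ which preserve geometric realizations. For strict bimodules this is because realization is the diagonal. For $E_n$-algebras it follows from [HA, 3.2.3.1]. By monadicity [HA, 4.7.3.16] it is enough to compare free objects.

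We must therefore show that for a cofibrant right module $X$, the strict coproduct of $P$ with the free algebra $P\circ X$ is also the $\infty$-categorical coproduct of $P$ with the free $E_n$-algebra on $X$. The functor which forgets the right action is conservative, symmetric monoidal, and colimit preserving, both strictly and homotopically. So we may check this in symmetric sequences.

There $P=P\circ\iota$, where $\iota$ is a point in arity one, and the strict coproduct is $P\circ(\iota\sqcup X)$. For every symmetric sequence $Y$, the algebra $P\circ Y=\coprod_r(P(r)\times Y^{\otimes r})/\Sigma_r$ is also free in the $\infty$-categorical sense, since $\Sigma_r$ acts freely on $P(r)$. Apply this to $Y=\iota$, $X$, and $\iota\sqcup X$. ∎

*Proof of 3.5.* Suppose given finitely many members $W_i$ of this poset, possibly none. Choose a box $Q$, with closure in $J$, which contains $I^n$, $q\cap J$, and all the $Q_i$. Around the points of $q\cap J$ choose disjoint boxes lying in $Q$ and in every $W_i$. The resulting $W$ contains $q$ and is contained in every $W_i$. So the poset is cofiltered. ∎

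*Proof of 3.6.* On the $r$-th summand, $L\widetilde N\to\Gamma\times P$ is the quotient by $\Sigma_r$ of an equivariant map
$$\operatorname*{hocolim}_{\mathbf W\in\mathcal W^r}L_r(F_{W_1},\dots,F_{W_r})\cong L_r(\widetilde N,\dots,\widetilde N)\to P(r)\times P .\tag{3.8}$$
Explicitly, given $(b_i,y_i)\in P(1)\times P(S_i)$, the expression $a((b_1,y_1),\dots,(b_r,y_r))$ has first coordinate $(a_ib_i)_i$. Its second coordinate consists of the boxes $a_s$ for $s\in S_0$ and $a_iy_{i,s}$ for $s\in S_i$. The action of $\Sigma_r$ is free on the target of (3.8), hence also on the source. It thus suffices to prove that (3.8) is an equivalence. The case $r=1$ is the assertion about $\widetilde N\to N$.

Fix an arity $S$. The space $L_r(F_{W_1},\dots,F_{W_r})(S)$ is given by (3.2), with $T=T_1\sqcup\dots\sqcup T_r$ and with $\{1,\dots,r\}$ in place of $\{*\}$. The map above identifies it with the subspace $Y_{\mathbf W}\subset P(r)\times P(S)$ of pairs $(b,x)$ such that

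- the boxes $b_i(Q_i)$ are disjoint and lie in $I^n$, and
- every $x_s$ lies in $\bigcap_ib_i(W_i)$.

Indeed, from such a pair one recovers $a_i=b_iQ_i$, and each $x_s$ lies either in a single $b_i(c_t)$ or outside all the $b_i(\overline Q_i)$.

Let $P'(r)\subset P(r)$ consist of those $b$ for which the boxes $b_i(J)$ are disjoint and lie in $I^n$. Let $Y'_{\mathbf W}$ be the part of $Y_{\mathbf W}$ over $P'(r)$. For a scalar $\lambda$ running from $1$ to $1/2$, replace $b_i$ by $b_i\lambda$, replace each $x_s\subseteq b_i(Q_i)$ by $b_i\lambda b_i^{-1}x_s$, and leave the other $x_s$ alone. Since $\lambda Q_i\subseteq Q_i$ and $\frac12J=I^n$, this deforms $Y_{\mathbf W}$ into $Y'_{\mathbf W}$, and it preserves $Y'_{\mathbf W}$. So $Y'_{\mathbf W}\to Y_{\mathbf W}$ is an equivalence. The same deformation shows that $P'(r)\to P(r)$ is an equivalence.

Next replace each $x_s$ by its center $p_s$. This gives maps
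$$P'(r)\times P(S)\to P'(r)\times\operatorname{Conf}_S(I^n),\qquad Y'_{\mathbf W}\to C_{\mathbf W},$$
where $C_{\mathbf W}$ is the open subset of $P'(r)\times\operatorname{Conf}_S(I^n)$ on which $b_i^{-1}(p_s)\in W_i$ for all $i$ and $s$. Both maps are equivalences. A homotopy inverse surrounds the points by sufficiently small cubes, whose size depends continuously on $(b,p)$.

It remains to see that $\operatorname{hocolim}C_{\mathbf W}\to P'(r)\times\operatorname{Conf}_S(I^n)$ is an equivalence. The poset of those $\mathbf W$ for which $C_{\mathbf W}$ contains a given $(b,p)$ is
$$\prod_{i=1}^r\{W\in\mathcal W: b_i^{-1}(p)\subset W\}.$$
This is weakly contractible by 3.5, so the covering theorem applies. ∎

## 4. The main theorem

By 1.6(1) and 1.7 we may identify $H(\mathcal O)$ with $Z(A_\omega)$. We have $(A_\omega)_0=\mathcal O(0)$, and the restriction map of 1.6(3) becomes evaluation in arity zero, $e:H(\mathcal O)\to\mathcal O(0)$. This is a map of $E_n$-spaces. Two further facts are needed.

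**4.1. Lemma.** *A point $z\in H(\mathcal O)$ is invertible if and only if $e(z)$ is.*

**4.2. Lemma.** *There is a natural equivalence $B\operatorname{Aut}(A_\omega)\simeq\mathcal M(\mathcal O)_\omega$.*

*Proof of 1.1.* Part (1) is the identification just made. Part (2) follows from 1.6(3), 4.1 and 4.2. Looping the sequence in (2) gives a fibration sequence
$$\Omega^{n+1}\mathcal M(\mathcal O)_\omega\to H(\mathcal O)^\times\xrightarrow{\,e\,}\mathcal O(0)^\times$$
whose first arrow is an $(n+1)$-fold loop map. By 4.1, $H(\mathcal O)^\times$ is the whole preimage of $\mathcal O(0)^\times$. Removing the superscripts therefore does not change the fibre, and (3) follows. ∎

*Proof of 4.1.* The map $\pi_0e$ is a homomorphism, which gives one implication. Suppose that $e(z)$ is invertible. By 1.6(1) and 3.3, the point $z$ gives a morphism $\phi:\Gamma\times\mathcal O\to\mathcal O$ in the homotopy category of bimodules under $P$. It is the identity on $\{\varnothing\}\times\mathcal O$, where $\varnothing$ is the unit of $\Gamma$. Let $\phi_1:P(1)\times\mathcal O\to\mathcal O$ be its restriction, a morphism in the homotopy category of infinitesimal bimodules.

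We claim that $\phi_1$ is an equivalence. Choose $\mu\in P(2)$, and let $\epsilon\in\mathcal O(0)$ be the unit. In $\Gamma\times\mathcal O(S)$ we have
$$\mu\big((1,\epsilon),(\varnothing,x)\big)=(\mu_1,\mu(\epsilon,x)).$$
As a function of $x$, the right side is homotopic to $(1,x)$. Apply $\phi$, which commutes with $\mu$ up to homotopy. We find that $x\mapsto\phi_1(1,x)$ is homotopic to $x\mapsto\mu(e(z),x)$. The pairing $\mu:\mathcal O(0)\times\mathcal O(S)\to\mathcal O(S)$ is an action up to homotopy, and $e(z)$ is invertible. This proves the claim.

Now identify $\pi_0H(\mathcal O)$ with the set of homotopy classes $w:N\to\mathcal O$. Let $\delta:N\to P(1)\times N$ be the map $(b,y)\mapsto(b,b,y)$, so that $\pi\delta=1$. Restricting the product formula of 1.6(1) to $N$ gives
$$zw=\phi_1\circ(1\times w)\circ\delta=\phi_1\circ\pi^{-1}\circ w .$$
Multiplication by $z$ is thus a bijection of the commutative monoid $\pi_0H(\mathcal O)$, and so $z$ is invertible. ∎

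*Proof of 4.2.* The full suboperad of $\mathcal V_{\mathcal O}$ on the objects equivalent to $\mathcal O$ is the $\infty$-operad $\mathcal O$. So $B\operatorname{Aut}(A_\omega)$ is the component of $\omega$ in the space of maps of *colored* $\infty$-operads $P\to\mathcal O$.

The inclusion of one-colored simplicial operads into colored operads with a marked color is left Quillen for the model structure of [CM]. Its right adjoint takes the endomorphism operad of the marked color, and preserves all equivalences. The unit is an isomorphism, so the inclusion is homotopically fully faithful.

It follows that the space of colored maps fibres over the space $B\mathcal O(1)^\times$ of colors of $\mathcal O$, with fibre $\operatorname{Map}^h(P,\mathcal O)$. This fibration is the homotopy coherent form of the conjugation action, and its total space is $\mathcal M(\mathcal O)$. ∎

The theorem of [DT] also covers the spaces $H_k(\mathcal O)$ of derived maps between infinitesimal bimodules truncated to arities at most $k$. Naturality gives a multiplicative version for this tower.

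**4.3. Proposition.** *If $\mathcal O(0)$ is a point, then $H(\mathcal O)\to\dots\to H_2(\mathcal O)\to H_1(\mathcal O)$ is a tower of $(n+1)$-fold loop maps.*

*Proof.* Replace $\mathcal O$ by a Reedy fibrant operad [Fre, II.8.4]. Let $\tau_k\mathcal O$ be the endomorphism operad of $\mathcal O$ in $k$-truncated right $\mathcal O$-modules. Truncation is symmetric monoidal, so the $\tau_k\mathcal O$ form a tower of operads under $\mathcal O$.

For $T'\subseteq T$, inserting the nullary operation identifies $F_{T'}$ with the summands of (3.2) for which $f$ has image in $T'\sqcup\{+\}$. Each summand has a least such $T'$. Hence, in arities at most $k$, $F_T$ is both the colimit and the homotopy colimit of the $F_{T'}$ with $|T'|\le k$. The same argument applies to the free right modules $\mathcal O^{\otimes T}$.

The statement for right modules gives
$$\tau_k\mathcal O(T)=\lim_{T'\subseteq T,\ |T'|\le k}\mathcal O(T'),$$
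and this is a homotopy limit by fibrancy. The statement for $F_T$ then says that the infinitesimal bimodule $\tau_k\mathcal O$ is the derived right Kan extension of the truncation of $\mathcal O$. Thus $H_k(\mathcal O)\simeq H(\tau_k\mathcal O)$, compatibly in $k$. Now apply 1.1(3) to the tower of operads. ∎

## 5. Multiplicative operads and the proof of 1.2

In this section $n=1$. We first explain how 1.1 applies to a multiplicative operad $\mathcal O$, and then determine all natural $E_2$-structures.

**5.1. Symmetrization.** Let $\Sigma\mathcal O$ be the symmetric operad with $m$-th space $\mathcal O(m)\times\Sigma_m$. It receives a map from $P$ through the equivalence $P\to\Sigma\mathcal A$. By (3.2), the operads $P$ and $\Sigma\mathcal A$ have equivalent homotopy theories of infinitesimal bimodules.

Planar infinitesimal $\mathcal A$-bimodules are cosimplicial spaces [Tu, §3]. The functor $\Sigma$ is left Quillen and preserves equivalences, both on these and on operads. Hence for any symmetric operad $\mathcal O'$ under $\Sigma\mathcal A$ there are natural equivalences
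$$H(\mathcal O')\simeq\operatorname{holim}(\mathcal O')^\bullet,\qquad\operatorname{Map}^h(P,\mathcal O')\simeq\operatorname{Map}^h_{\mathrm{planar}}(\mathcal A,\mathcal O').$$

As a planar operad, $\mathcal O$ is the homotopy pullback of $\Sigma\mathcal O\to\Sigma\mathcal A\leftarrow\mathcal A$. The cosimplicial space $(\Sigma\mathcal A)^\bullet$ is discrete and has one point in degree zero, so its homotopy limit is a point. It follows that $H(\Sigma\mathcal O)\simeq\operatorname{holim}\mathcal O^\bullet$. In the same way, $\operatorname{Map}^h(\mathcal A,\mathcal O)$ is a union of components of $\operatorname{Map}^h(P,\Sigma\mathcal O)$. So 1.1 provides a natural $E_2$-structure on $\operatorname{holim}\mathcal O^\bullet$, and for every multiplicative operad a fibration sequence
$$\Omega^2\big(\operatorname{Map}^h(\mathcal A,\mathcal O)_{h\mathcal O(1)^\times}\big)\to\operatorname{holim}\mathcal O^\bullet\to\mathcal O(0).$$

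**5.2. The McClure–Smith action.** Here we use topological spaces. McClure and Smith construct a functor-operad $\Xi=\Xi^2$ whose algebras are the multiplicative operads [MS, §10]; see also [BB]. (They use augmented objects. Augment cosimplicial spaces by the empty set and multiplicative operads by a point.) Each $\Xi_k$ is a functor of $k$ cosimplicial spaces which preserves coproducts in each variable. The left adjoint of $\mathcal O\mapsto\mathcal O^\bullet$ is therefore the free algebra functor
$$\Phi X=\coprod_k\Xi_k(X,\dots,X)/\Sigma_k .$$

Let $\widetilde\Delta$ be a projectively cofibrant replacement of the cosimplicial simplex, so that $\operatorname{holim}X\simeq\operatorname{Hom}(\widetilde\Delta,X)$. The operad
$$\mathcal D(k)=\operatorname{Hom}\big(\widetilde\Delta,\Xi_k(\widetilde\Delta,\dots,\widetilde\Delta)\big)$$
acts on $\operatorname{Hom}(\widetilde\Delta,\mathcal O^\bullet)$ by composition, and it is equivalent to $\mathcal C_2$ [MS, 15.3]. This is the McClure–Smith action.

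*Proof of 1.2.* Multiplicative operads form a topological model category with levelwise equivalences and fibrations [BM, 2.1]. The functor $\operatorname{holim}\mathcal O^\bullet$ is corepresented by the cofibrant object $\Phi\widetilde\Delta$. Its $k$-th power is corepresented by $\Phi(\widetilde\Delta^{\sqcup k})$. By the Yoneda lemma, the endomorphism operad of this functor is
$$\mathcal N(k)=\operatorname{Hom}\big(\widetilde\Delta,\Phi(\widetilde\Delta^{\sqcup k})^\bullet\big).$$
The space of natural $E_2$-structures is therefore $\operatorname{Map}^h(\mathcal C_2,\mathcal N)$.

As a cosimplicial space,
$$\Phi(\widetilde\Delta^{\sqcup k})^\bullet=\coprod_{(a_1,\dots,a_k)\in\mathbb N^k}\Xi_{a_1+\dots+a_k}(\widetilde\Delta,\dots,\widetilde\Delta)/(\Sigma_{a_1}\times\dots\times\Sigma_{a_k}).$$
Since $\widetilde\Delta$ is levelwise connected, each point of $\mathcal N(k)$ has a well-defined *degree* $(a_1,\dots,a_k)$. Substituting an operation of degree $(b_1,\dots,b_l)$ in the $i$-th input replaces $a_i$ by $a_ib_1,\dots,a_ib_l$. The components of degree $(1,\dots,1)$ form exactly the suboperad $\mathcal D$, and the tautological action of $\mathcal N$ restricts to the McClure–Smith action.

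Consider any derived map $\mathcal C_2\to\mathcal N$, and let $(a_1,\dots,a_k)$ be the degree of the image of the connected space $\mathcal C_2(k)$. Insert the nullary operation of $\mathcal C_2$ in all inputs but the $i$-th. The result lies in the component of the identity, so $a_i=1$. The map therefore lands in $\mathcal D$, and
$$\operatorname{Map}^h(\mathcal C_2,\mathcal N)\simeq\operatorname{Map}^h(\mathcal C_2,\mathcal D)\simeq\operatorname{Map}^h(\mathcal C_2,\mathcal C_2).$$
Every derived endomorphism of $\mathcal C_2$ is an equivalence [HKK], and the space of these equivalences is $\mathrm O_2$ [Hor, §8]. The last assertion follows by applying this to the natural structure of 5.1. ∎

## 6. Long knots and the proof of 1.3

We treat the framed and straightened cases together. Let $D$ be the closed unit disk in $\mathbb R^{d-n}$, let $\mathring D$ be its interior, and put $U=I^n\times\mathring D$. Boxes act on $\mathbb R^n\times D$ through the first factor.

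**6.1. Budney's action.** In the framed case, an *arrow* is a smooth orientation-preserving embedding between codimension zero submanifolds of $\mathbb R^d$, or disjoint unions of such. In the straightened case, an arrow is such an embedding $g$ together with a homotopy $\gamma_t$ of $\mathrm{GL}_d$-valued functions on its source, with $\gamma_0=1$ and $\gamma_1=dg$. These compose associatively by the rule
$$(g,\gamma_t)(h,\eta_t)=(gh,(\gamma_t\circ h)\cdot\eta_t).$$
A rectilinear map $c$ is straightened by the diagonal matrices $(dc)^t$, and this choice respects composition.

Let $K$ be the monoid of arrows $\mathbb R^n\times D\to\mathbb R^n\times D$ which are the identity outside $I^n\times D$. In the framed case this is Budney's model for $K^{\mathrm{fr}}$ [Bu1], [Bu2]. In the straightened case it is the homotopy fibre of the derivative map $K^{\mathrm{fr}}\to\Omega^n\mathrm{GL}_d$, which is $\overline K$ (cf. [ST, §1]). Arrows with disjoint supports commute, so the formula
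$$c(g_1,\dots,g_r)=\prod_ic_ig_ic_i^{-1}$$
makes $K$ a monoid in $P$-algebras.

Budney lets a family of $(n+1)$-cubes act by the same formula. Now $c_i$ is the projection of the $i$-th cube to $I^n$, and the factors are ordered by the heights of the bottom faces. The restriction of this action along the product pairing of $\mathcal C_n$ and $\mathcal C_1$ into $\mathcal C_{n+1}$ is exactly the monoid in $P$-algebras above. Dunn's equivalence is given by restriction along this pairing [HA, 5.1.2.2]. So the $E_{n+1}$-algebra determined by that monoid is Budney's.

**6.2. The map to the center.** Let $\mathcal O(S)$ be the space of arrows $S\times U\to U$. This is an operad under $P$, and $\mathcal O(0)$ is a point. It is the usual embedding model for $f\mathcal C_d$ in the framed case, and for $\mathcal C_d$ in the straightened case.

Each $g\in K$ carries $U$ into itself, so $K$ acts on the right module $\mathcal O$ by composition. We have
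$$c(g_1,\dots,g_r)\circ c(x_1,\dots,x_r)=c(g_1x_1,\dots,g_rx_r),$$
so this is an action in the category of $P$-algebras. By 1.6(2) and 1.1(3) we obtain a map of $E_{n+1}$-algebras
$$\rho:K\to H(\mathcal O)\simeq\Omega^{n+1}\mathcal M(\mathcal O).$$

**6.3. Proposition.** *If $d\ge n+3$, then $\rho$ is an equivalence.*

*Proof of 1.3 (given 6.3).* The two maps are the two cases of $\rho$. In the straightened case $\mathcal O(1)$ is contractible, so $\mathcal M(\mathcal O)\simeq\operatorname{Map}^h(\mathcal C_n,\mathcal C_d)$.

Let $n=1$. The map $\mathcal C_1\to\mathcal C_d$ is equivalent to the multiplicative structure $\Sigma\mathcal A\to\mathcal K_d$ of the Kontsevich operad [Si], [Sa]. The center depends only on the underlying map of $\infty$-operads, so $\overline K\simeq H(\mathcal K_d)$ as $E_2$-algebras. By 5.1, the counit $\Sigma\mathcal K_d\to\mathcal K_d$ induces an equivalence on $H$. By 1.2, $H(\Sigma\mathcal K_d)$ is $\operatorname{holim}\mathcal K_d^\bullet$ with the McClure–Smith action. ∎

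*Proof of 6.3.* We first make $\rho$ explicit. A point $g\in K$ determines a $P$-algebra map $\Gamma\to K$, which sends $b\in P(1)$ to $bgb^{-1}$. By construction, $\rho(g)$ is the restriction to $\widetilde N$ of the composite $\Gamma\times P\to K\times\mathcal O\to\mathcal O$. In the coordinates of 3.4, this composite is given on $N$ by
$$(R,x)\mapsto(R^{-1}gR)(R^{-1}x)=R^{-1}gx .$$
The same formula applies to simplices of $K$.

Since $F_W$ is free on $(Q,(c_t))$, we may identify $\operatorname{Map}(F_W,\mathcal O)$ with the space $K(W)$ of arrows $h:W\times\mathring D\to\mathbb R^n\times\mathring D$ which are the identity outside $\overline Q\times\mathring D$ and carry each $c_t\times\mathring D$ into $Q\times\mathring D$. The arrow $h$ corresponds to the map $(R,x)\mapsto R^{-1}hx$. By (3.7), $\rho$ is thus the map
$$K\to\operatorname*{holim}_{\mathcal W^{\mathrm{op}}}K(W)$$
given by restriction of arrows.

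We compare this with embedding calculus. Let $M\subset\mathbb R^n$ be a closed round ball with $\overline J$ in its interior. For an open set $V\subseteq M$ containing $\partial M$, let $E(V)$ be the space of embeddings $V\to M\times\mathring D$ which are standard near $\partial M$. Let $\mathrm{St}$ be the space of linear injections $\mathbb R^n\to\mathbb R^d$. Let $\Theta$ be $\mathrm{GL}_d^+$ in the framed case, and the space of paths in $\mathrm{GL}_d^+$ starting at $1$ in the straightened case. In both cases $\Theta$ fibres over $\mathrm{St}$. Define
$$\mathcal E(V)=E(V)\times_{\operatorname{Map}_\partial(V,\mathrm{St})}\operatorname{Map}_\partial(V,\Theta),\tag{6.4}$$
where the subscript $\partial$ means that $\partial M$ goes to the base point. This is a homotopy pullback.

Put $V_W=W\cap M$. Restricting an arrow, together with its derivative or straightening, to the core $M\times0$ gives a commutative square
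$$\begin{array}{ccc}K&\xrightarrow{\ \rho\ }&\operatorname{holim}K(W)\\ \downarrow&&\downarrow\\ \mathcal E(M)&\longrightarrow&\operatorname{holim}\mathcal E(V_W).\end{array}$$
The left arrow is the standard equivalence between thickened knots and framed, or straightened, knots. It comes from rescaling and the uniqueness of tubular neighborhoods [Bu1], [Bu2].

The manifold $V_W$ is the disjoint union of an open collar on $\partial M$ and the open disks $c_t$, $t\in T$. Shrinking the disks and the collar shows that evaluation at the centers of the disks gives equivalences
$$K(W)\simeq\operatorname{Conf}_T(Q\times\mathring D)\times\Theta^T,\qquad\mathcal E(V_W)\simeq\operatorname{Conf}_T(\mathring M\times\mathring D)\times\Theta^T .$$
So the right arrow is an equivalence as well.

It remains to treat the bottom arrow, and it is enough to do so for each of the three functors in (6.4). By 3.5 and the covering theorem, $\operatorname{hocolim}(V_W,\partial M)\simeq(M,\partial M)$. This settles the two mapping space functors.

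For $E$ we use the following description of the limit of the Taylor tower [BW1, §9]. The space $T_\infty E(V)$ is the derived space of maps from $\operatorname{Emb}_\partial(-,V)$ to $\operatorname{Emb}_\partial(-,M\times\mathring D)$, regarded as enriched presheaves on the manifolds $C$ which are disjoint unions of a collar on $\partial M$ and finitely many open $n$-disks. The space $\operatorname{Emb}_\partial(C,V)$ is equivalent, naturally in $V$, to a space of framed configurations in the interior of $V$. Another application of 3.5 and the covering theorem therefore gives
$$\operatorname{hocolim}\operatorname{Emb}_\partial(C,V_W)\simeq\operatorname{Emb}_\partial(C,M).$$
It follows that
$$T_\infty E(M)\simeq\operatorname{holim}T_\infty E(V_W)\simeq\operatorname{holim}E(V_W),$$
the second equivalence by the Yoneda lemma. Finally, $E(M)\to T_\infty E(M)$ is an equivalence for $d\ge n+3$, by the convergence theorem of Goodwillie, Klein and Weiss [GW], [GK]. ∎

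**6.5. Remark.** The codimension bound was used only in the last sentence. For every $d>n$, and in particular for classical knots, the proof identifies $\rho$ with the map to the limit of the Taylor tower. That map is therefore always a map of $E_{n+1}$-algebras for Budney's action. By 4.3, so is its projection to each $H_k(\mathcal O)$.
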